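\documentclass[a4paper, leqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\AN}{\mathfrak{N}}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
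\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dens}{dens}

\title[Quartic extensions generated by units]{Quartic extensions whose rings of integers are generated by their units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frei proved that every number field $K$ lies in a number field $L$ whose ring of integers is generated by its units. We show that $L$ can always be taken of degree $4$ over $K$, and more generally of any prescribed even degree at least $4$.

The proof rests on a density theorem for the residues of units in quadratic extensions of $K$.
\end{abstract}

\maketitle

\section{Introduction}
It is hard to decide, even in small degree, which rings of algebraic integers are generated by their units. Following Jacobson's work \cite{Jacobson} on $\Q(\sqrt2)$ and $\Q(\sqrt5)$, Belcher \cite{Belcher} settled the question for quadratic fields, among which the property turns out to be rare (see also \cite{AV}). Pure cubic and complex pure quartic fields were treated in \cite{TZ} and \cite{FTZ}. The survey \cite{BFT} describes these developments, and \cite{FWZ} contains recent work on a related counting problem.

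Jarden and Narkiewicz \cite[Problem B]{JN} asked whether every number field $K$ acquires the property in a suitable finite extension $L$. Frei showed that it does \cite[Theorem 1]{Frei}, after proving the analogue for function fields \cite{FreiFF}. He replaces $K$ by an extension $K'$ of degree at most $4$, and then adjoins quadratic units one at a time until the whole ring of integers is reached. This gives $[L:K] \leq 4[\OO_{K'} : \OO_{K'}^U]$, where $\OO_{K'}^U$ is the subring generated by the units of the ring of integers $\OO_{K'}$. We know of no earlier bound for $[L:K]$ that is independent of $K$. Our main result is that degree $4$ is always enough.

\begin{theorem}\label{main}
Every number field $K$ has infinitely many extensions $L$ of degree $4$ whose ring of integers is generated by its units. They can be chosen so that all real places of $K$ split completely in $L$.

More generally, $K$ has infinitely many extensions of degree $d$ whose ring of integers is generated by its units, provided that
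\begin{enumerate}
\item $d$ is even and $d \geq 4$, or
\item $d$ is composite and $d \geq 4(\log_2 4n)^2$, where $n = [K:\Q]$.
\end{enumerate}
\end{theorem}

For many fields we obtain all degrees. Recall that a prime number is a \emph{common index divisor} of $K$ if it divides $[\OO_K : \Z[\theta]]$ for every integral generator $\theta$ of $K$. Such a prime is smaller than $[K:\Q]$.

\begin{theorem}\label{alldegrees}
Suppose that $K$ is not a CM field and has no common index divisor. Then, for every $d \geq 2$, it has infinitely many extensions of degree $d$ whose ring of integers is generated by its units.
\end{theorem}

The best conceivable result would be Theorem \ref{alldegrees} without any hypothesis on $K$. We do not prove this. In particular, Theorem \ref{main} shows that the least degree bound valid for all number fields is $2$, $3$ or $4$, but does not decide between these values.

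The main obstacle to a uniform bound comes from small primes with many prime divisors in $K$. For instance, if $2$ splits completely in $K$ and $[L:K]=4$, then $\OO_L$ has at least $n$ homomorphisms to $\F_{2^{12}}$, and so needs at least $(\log_2 n)/12$ generators as a ring. We therefore need information on an unbounded number of units. Only one of them will be written down, by a variant of Frei's construction. The others are controlled by class field theory and an averaging argument (Theorem \ref{density}).

\section{Notation and auxiliary results}\label{notation}
Throughout, $K$ is a number field of degree $n$ with $\rho$ archimedean places, so $n \leq 2\rho$. A \emph{prime} of a number field is a non-zero prime ideal of its ring of integers, and is identified with the corresponding place. It is \emph{dyadic} if it divides $2$. We write $\AN$ for the absolute norm and $\fD_{L|K}$ for the relative discriminant.

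For a prime power $p^j$, let $I(p^j)$ be the number of monic irreducible polynomials of degree $j$ over $\F_p$. We use the familiar facts
\begin{equation}\label{irreducibles}
I(p) = p, \qquad I(p^2) = \binom p2, \qquad I(16) = 3, \qquad I(p^j) \geq \frac{p^j}{2j}.
\end{equation}

Let $M$ be a number field and $\OO_M^U$ the subring of $\OO_M$ generated by $\OO_M^*$. For a prime $\fP$ of $M$, put $k(\fP) := \OO_M/\fP$, and let $k^U(\fP)$ be its subfield $\OO_M^U/(\fP\cap\OO_M^U)$. We call two primes $\fP$, $\fQ$ of $M$ \emph{linked} if
\[\AN\fP = \AN\fQ \quad\text{and}\quad \fP\cap\OO_M^U = \fQ\cap\OO_M^U.\]
In that case $k(\fP)$ and $k(\fQ)$ are isomorphic as $\OO_M^U$-algebras. Being linked is an equivalence relation. The class of $\fP$ is \emph{crowded} if it has more members than there are monic irreducible polynomials of degree $[k(\fP) : k^U(\fP)]$ over $k^U(\fP)$. Finally, $M$ is \emph{admissible} if it is not a CM field and has no crowded class. This is modelled on the criterion of Dedekind and Hensel for common index divisors (cf.\ \cite{Pleasants}), with $\OO_M^U$ in place of $\Z$.

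Generators of $k(\fP)$ over the prime field that are not conjugate over it are also non-conjugate generators over $k^U(\fP)$. Hence
\begin{equation}\label{crowded}
\text{if the class of $\fP$ is crowded, then it has more than $I(\AN\fP)$ members.}
\end{equation}
As $M$ has at most $[M:\Q]/j$ primes of norm $p^j$, it follows from \eqref{irreducibles} that
\begin{equation}\label{largep}
\text{no crowded class lies above a prime number $p \geq [M:\Q]$.}
\end{equation}

We need to count quadratic and cubic extensions with local conditions. The following theorem goes back to Datskovsky and Wright \cite{DW}. We quote it in the form given by Bhargava, Shankar and Wang.

\begin{theorem}[{\cite[Theorem 2]{BSW}}]\label{counting}
Let $m \in \{2,3\}$. For every place $v$ of $K$, let $\Sigma_v$ be a set of isomorphism classes of \'etale $K_v$-algebras of degree $m$. Assume that, for all but finitely many $v$, the set $\Sigma_v$ contains all algebras with squarefree discriminant. Put
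\[\mu_v := \sum_{A\in\Sigma_v}\frac{1}{\AN\fD_{A|K_v}\,|\Aut(A|K_v)|},\]
where $\AN\fD_{A|K_v} := 1$ for archimedean $v$. Count the isomorphism classes of extensions $F|K$ of degree $m$ whose normal closure has the full symmetric group as Galois group, with $\AN\fD_{F|K}\leq x$ and $F\otimes K_v \in \Sigma_v$ for all $v$, each with weight $1/|\Aut(F|K)|$. As $x\to\infty$, the result is
\[\frac x2\,\operatorname*{Res}_{s=1}\zeta_K(s)\prod_{v\mid\infty}\mu_v\prod_{\fp}\Bigl(1-\frac1{\AN\fp}\Bigr)\mu_\fp + o(x).\]
\end{theorem}

Fix a finite set $S$ of places of $K$ that contains the archimedean places and all primes above prime numbers $p\leq 2n+1$, and such that the ring $\OO_S$ of $S$-integers is a principal ideal domain. Let $\cF$ be the family of all quadratic extensions $M|K$ in which
\begin{enumerate}
\item the archimedean places and the dyadic primes of even residue degree split, and
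\item all other primes in $S$ are inert.
\end{enumerate}
Thus the norm of every dyadic prime of $M$ is a power of $4$. Let $\cF(x)$ be the set of $M\in\cF$ with $\AN\fD_{M|K}\leq x$. Here $\mu_v = 1/2$ for $v\in S$ and $\mu_\fp = 1+1/\AN\fp$ for $\fp\notin S$, so $|\cF(x)|/x$ has a positive limit by Theorem \ref{counting}. The upper density of $\cE\subseteq\cF$ is
\[\dens\cE := \limsup_{x\to\infty}\frac{|\cE\cap\cF(x)|}{|\cF(x)|}.\]

\begin{theorem}\label{density}
The fields in $\cF$ that are not admissible have upper density less than $5/6$. In particular, every number field has an admissible quadratic extension in which all real places split.
\end{theorem}

The proof uses cubic characters at the dyadic primes and quadratic characters at the others. Counting cubic fields in order to control units modulo $2$ is an idea of Stevenhagen \cite{Stevenhagen}, who applied it to real quadratic fields; see also Varma \cite{Varma}. For the quadratic characters we carry over to $K$ the first moment method of Heath-Brown \cite{HB} and Fouvry and Kl\"uners \cite{FK}, which Pagano and Sofos \cite{PS} applied to ray class groups of imaginary quadratic fields. A conjectural description of the residues of real quadratic units is given in \cite{BP}.

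Admissible fields are useful for the following reason.

\begin{proposition}\label{laststep}
Let $M$ be an admissible number field and $e\geq2$. Then there are infinitely many extensions $L|M$ of degree $e$ with $\OO_L^U = \OO_L$. If $e=2$, they can be chosen so that all real places of $M$ split.
\end{proposition}

The quartic extensions of Theorem \ref{main} are thus towers $K\subseteq M\subseteq L$. In the first step, Theorem \ref{density} provides enough units to make $\OO_M = \OO_M^U[\omega]$ for a single element $\omega$. In the second step we adjoin one unit, chosen so that $\omega$ becomes a sum of units and so that the new ring of integers is known. The second step follows the idea of \cite{Frei}.

\section{Proof of Theorem \ref{density}}
In this section, implied constants may depend on $K$, on $S$, and on the parameter $A$ where it occurs.

\subsection{Linked primes and characters}
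Let $M\in\cF$, and denote the non-trivial automorphism of $M|K$ by a bar. For a place $v$ of $K$, put $M_v := M\otimes_K K_v$. Let $W_v := M_v^*$ if $v$ is archimedean, and otherwise
\[W_v := \{\xi\in M_v^* \mid \xi/\bar\xi \in \OO_{M_v}^*\}.\]
Then $W_v = K_v^*\OO_{M_v}^*$ for unramified primes $v$, and $W_v = M_v^*$ for ramified ones. Let $\II_K\subseteq\II_M$ be the idele groups, and let $W$ be the group of ideles of $M$ with components in $W_v$ for all $v$. It is open and contains $\II_K$. The group $C := \II_M/M^*W$ is a quotient of the class group of $M$, hence finite.

Let $P_3$ be the set of dyadic primes of $K$, and $P_2$ the set of the other primes in $S$. For $\ell\in\{2,3\}$ and $J\subseteq P_\ell$, let $\cF_\ell(J)$ be the set of all $M\in\cF$ for which $\II_M/M^*$ has a continuous character $\Lambda$ of exact order $\ell$ with
\begin{equation}\label{character}
\Lambda(\II_K) = 1 \quad\text{and}\quad \{v \mid \Lambda(W_v)\neq1\} = J.
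\end{equation}

\begin{lemma}\label{linked}
Let $\ell\in\{2,3\}$ and $M\in\cF\smallsetminus\cF_\ell(\emptyset)$. Let $\fP$ be a prime of $M$ above $\fp\in P_\ell$.
\begin{enumerate}
\item If $\fP$ is linked to a prime $\fQ$ above $\fq\in P_\ell\smallsetminus\{\fp\}$, then $M\in\cF_\ell(\{\fp,\fq\})$.
\item If $\ell=3$ and $k^U(\fP) = \F_2$, then $M\in\cF_3(\{\fp\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_\fP : W\to k(\fP)^*$ send $\xi$ to the residue of $\xi/\bar\xi$ at $\fP$. This homomorphism is trivial on $\II_K$ and depends only on the component of $\xi$ in $W_\fp$. Its image $T_\fP$ is $k(\fP)^*$ if $\fp$ splits. If $\fp$ is inert, then $T_\fP$ has order $\AN\fp+1$ and index $\AN\fp-1$.

In case (1), identify $k(\fQ)$ with $k(\fP)$ as $\OO_M^U$-algebras. If $\ell=2$, then $\fp$ and $\fq$ are inert, so $T_\fP = T_\fQ$ is cyclic of even order. Let $\psi$ be its character of order $2$. If $\ell=3$, let $\psi$ be a character of order $3$ of $k(\fP)^*$. An inert dyadic prime of $K$ has norm congruent to $2$ modulo $3$, so the indices of $T_\fP$ and $T_\fQ$ are prime to $3$, and $\psi$ is non-trivial on both groups. For either value of $\ell$, put $\lambda(\xi) := \psi(\pi_\fP(\xi)/\pi_\fQ(\xi))$. In case (2), choose $\psi$ in the same way and put $\lambda := \psi\circ\pi_\fP$.

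Then $\lambda$ is a character of $W$ of order $\ell$ that satisfies \eqref{character} with $J=\{\fp,\fq\}$ or $J=\{\fp\}$, respectively. If $\xi\in W\cap M^*$, then $\xi/\bar\xi$ is a unit of $\OO_M$, so $\lambda(\xi)=1$ by hypothesis. Hence $\lambda$ extends to a character $\Lambda_0$ of $\II_M/M^*$, and $\Lambda_0^\ell$ is a character of $C$. Since $M\notin\cF_\ell(\emptyset)$, the order of $C$ is prime to $\ell$. Choose a multiple $t$ of $|C|$ with $t\equiv1 \bmod\ell$. Then $\Lambda := \Lambda_0^t$ has order $\ell$ and extends $\lambda$.
\end{proof}

\subsection{Estimation of $\cF_3(J)$}

\begin{lemma}\label{cubic}
For every $J\subseteq P_3$, we have $\dens\cF_3(J)\leq 2^{|J|-1}3^{-\rho}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a cubic character as in \eqref{character}. Since $\Lambda(\bar\xi) = \Lambda(\xi)^{-1}$, its class field is a non-abelian Galois extension of $K$ of degree $6$. Over $M$, it ramifies exactly at the primes above $J$. Let $F|K$ be a cubic subextension. Then $F$ determines $M$. The inertia group at $\fp$ has order $3$ if $\fp\in J$, order $2$ if $\fp\mid\fD_{M|K}$, and order $1$ otherwise. All ramification is tame, so
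\[\fD_{F|K} = \fD_{M|K}\prod_{\fp\in J}\fp^2.\]
The table lists the possibilities for $F\otimes K_v$, the resulting value of $\mu_v$ in Theorem \ref{counting}, and the value of $\mu_v$ for the family $\cF$. We write $q$ for the norm of a finite place $v$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|c|c}
$v$ & $F\otimes K_v$ & $\mu_v$ & $\mu_v$ for $\cF$\\
\hline
archimedean & $K_v^3$ & $1/6$ & $1/2$\\
split prime in $S\smallsetminus J$ & $K_v^3$ or the unramified field & $1/6+1/3$ & $1/2$\\
inert prime in $S\smallsetminus J$ & $K_v\times M_v$ & $1/2$ & $1/2$\\
in $J$ & totally ramified field & $q^{-2}$ & $1/2$\\
not in $S$ & squarefree discriminant & $1+q^{-1}$ & $1+q^{-1}$
\end{tabular}
\end{center}
In the fourth row, there is either one field with no non-trivial automorphism, or there are three cyclic fields. Apply Theorem \ref{counting} with $m=3$ and the bound $x\prod_{\fp\in J}\AN\fp^2$, and compare with the weighted count for $m=2$, which is $|\cF(x)|/2$. The number of possible fields $F$ for $M\in\cF(x)$ is seen to be at most $(2^{|J|}3^{-\rho}+o(1))|\cF(x)|/2$.
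\end{proof}

\subsection{Sums of quadratic residue symbols}
In this subsection and the next, all ideals that are summed over or appear in residue symbols are non-zero ideals of $\OO_K$ prime to $S$. We first define a residue symbol with ideals in both entries, in the manner of Fisher and Friedberg (see \cite[Section 2]{GL}).

The group $G := \prod_{v\in S}K_v^*/K_v^{*2}$ has order $4^{|S|}$, and carries the non-degenerate pairing $\langle a,b\rangle := \prod_{v\in S}(a,b)_v$ given by Hilbert symbols. The group $E := \OO_S^*/\OO_S^{*2}$ has order $2^{|S|}$. It embeds in $G$: if an $S$-unit $\varepsilon$ is a square at all places in $S$, then $K(\sqrt\varepsilon)|K$ is unramified and split at $S$, hence trivial because $\OO_S$ has class number one. By Hilbert reciprocity the pairing is trivial on $E$, so $E$ is its own orthogonal complement. Choose a subgroup $H$ with $G = E\times H$. Then $|H| = 2^{|S|}$, and the pairing identifies $E$ with the character group of $H$.

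For every ideal $\fa$, choose a generator $g(\fa)$ of $\fa\OO_S$ whose image $[\fa]$ in $G$ lies in $H$. It is unique up to squares of $S$-units. Each class in $K^*/K^{*2}$ has a unique expression $\varepsilon g(\fa)$ with $\varepsilon\in E$ and $\fa$ squarefree. Put $\bigl(\frac\fa\fb\bigr) := \bigl(\frac{g(\fa)}{\fb}\bigr)$. This symbol is multiplicative in both entries, and vanishes unless they are relatively prime. Hilbert reciprocity gives
\begin{equation}\label{reciprocity}
\leg\varepsilon\fb = \langle\varepsilon,[\fb]\rangle \quad (\varepsilon\in E), \qquad \leg\fa\fb = \langle[\fa],[\fb]\rangle\leg\fb\fa.
\end{equation}
If $\fa$ is not a square, then $\fb\mapsto\bigl(\frac{\varepsilon g(\fa)}\fb\bigr)$ is a non-principal character of a narrow ray class group, to a modulus of norm $O(\AN\fa)$.

We use two classical estimates for a non-principal narrow ray class character $\chi$ modulo $\fm$. For $y\geq1$ and $A>0$,
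\begin{equation}\label{classical}
\sum_{\AN\fb\leq y}\chi(\fb)\ll\AN\fm\cdot y^{1-1/n}, \qquad \sum_{\AN\fp\leq y}\chi(\fp)\ll\frac{\AN\fm\cdot y}{(\log 2y)^{A}}.
\end{equation}
These are weak forms of Landau's P\'olya--Vinogradov inequality \cite{Landau} and of the Siegel--Walfisz theorem for number fields \cite{Mitsui}. Our moduli are taken to be divisible by all primes in $S$.

Let $\nu(\fa)$ be the number of primes dividing $\fa$. Put $w(\fa) := 2^{-\nu(\fa)}$ if $\fa$ is squarefree, and $w(\fa) := 0$ otherwise.

\begin{lemma}\label{linear}
Let $\fa\neq(1)$ be squarefree, $\fq$ any ideal, and $h\in H$. For $y\geq1$ and $A>0$,
\[\sum_{\substack{\AN\fb\leq y,\ [\fb]=h\\(\fb,\fq)=1}}w(\fb)\leg\fa\fb\ll\AN\fa\,(1+\nu(\fq))\frac{y}{(\log 2y)^A}.\]
\end{lemma}

\begin{proof}
We may assume that $y$ is large. Detect the condition $[\fb]=h$ by characters of $H$. By \eqref{reciprocity}, it is enough to bound the sum without this condition and with the symbol replaced by $\chi(\fb) := \bigl(\frac{\varepsilon g(\fa)}{\fb}\bigr)$, for $\varepsilon\in E$.

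Put $z := \exp\sqrt{\log y}$ and $\sigma := 1-1/\log z$. The squarefree $\fb$ without prime divisors of norm greater than $z$ contribute at most
\[y^\sigma\prod_{\AN\fp\leq z}(1+\AN\fp^{-\sigma})\ll \frac yz(\log z)^3.\]
Order the primes by norm, breaking ties arbitrarily, and write each remaining $\fb$ as $\fc\fp$, where $\fp$ is its last prime divisor. Then $\AN\fc\leq y/z$. For fixed $\fc$, the ideal $\fp$ runs over the primes with norm in a subinterval of $(z,y/\AN\fc]$, with $O(1+\nu(\fq))$ exceptions. By \eqref{classical}, the sum of $\chi(\fp)$ over these primes is
\[\ll\frac{\AN\fa\cdot y}{\AN\fc\,(\log z)^{2A+2}}+1+\nu(\fq).\]
Summation over $\fc$ proves the lemma.
\end{proof}

\begin{lemma}\label{bilinear}
Let $\alpha_\fa$, $\beta_\fb$ be complex numbers of modulus at most $1$, supported on squarefree ideals. For $U,V\geq1$,
\[B := \sum_{\AN\fa\leq U}\sum_{\AN\fb\leq V}\alpha_\fa\beta_\fb\leg\fa\fb\ll\frac{UV(\log 2UV)^{2n}}{\min\{U,V\}^{1/(6n)}}.\]
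\end{lemma}

\begin{proof}
After fixing $[\fa]$ and $[\fb]$, we may assume by \eqref{reciprocity} that $U\leq V$. We lengthen the sum over $\fb$ by H\"older's inequality, as in \cite{FI}. With $m := 3n$ and the $m$-fold divisor function $\tau_m$, this gives
\[|B|^m\ll U^{m-1}\sum_{\AN\fc\leq V^m}\tau_m(\fc)\Bigl|\sum_{\AN\fa\leq U}\alpha_\fa'\leg\fa\fc\Bigr|,\]
for certain $|\alpha'_\fa|\leq1$ supported on squarefree ideals. Apply the Cauchy--Schwarz inequality and expand the square. The product of two distinct squarefree ideals is not a square, so the first bound in \eqref{classical} applies to all terms off the diagonal. Therefore
\[|B|^{2m}\ll U^{2m-2}\,V^m(\log2V)^{m^2}\bigl(UV^m+U^4V^{m-3}\bigr)\ll U^{2m-1}V^{2m}(\log 2V)^{m^2}.\qedhere\]
\end{proof}

\begin{lemma}\label{hyperbola}
Let $\fq$ be any ideal and $h,h'\in H$. For $y\geq1$,
\[\sum_{\substack{\fa,\fb\neq(1),\ \AN(\fa\fb)\leq y\\ [\fa]=h,\ [\fb]=h',\ (\fa\fb,\fq)=1}}w(\fa)w(\fb)\leg\fa\fb\ll(1+\nu(\fq))\frac y{(\log2y)^3}.\]
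\end{lemma}

\begin{proof}
Put $A := 6n(2n+8)$ and $z := (\log y)^A$, and assume that $y$ is large. The terms with $\AN\fa\leq z$ satisfy the bound by Lemma \ref{linear} with exponent $A+3$. So do those with $\AN\fb\leq z$, by \eqref{reciprocity}. Only $O(z^2)$ terms are of both kinds.

For the remaining terms, put $\Delta := (\log y)^{-4}$ and cover the range of $\AN\fa$ by $O((\log y)^5)$ disjoint intervals $(U,(1+\Delta)U]$ with $z\leq U\leq y/z$. On each interval, replace the condition $\AN(\fa\fb)\leq y$ by $\AN\fb\leq y/U$. The pairs added in this way satisfy $y<\AN(\fa\fb)\leq(1+\Delta)y$. The number of ideals of norm at most $t$ is a constant times $t$, up to an error $O(t^{1-1/n})$, so the number of added pairs is
\[\ll\sum_{\AN\fa\leq 2y/z}\Bigl(\frac{\Delta y}{\AN\fa}+\Bigl(\frac y{\AN\fa}\Bigr)^{1-1/n}\Bigr)\ll(\Delta+z^{-1/n})\,y\log y\ll\frac y{(\log y)^3}.\]
By Lemma \ref{bilinear}, each interval now contributes $\ll yz^{-1/(6n)}(\log y)^{2n} = y(\log y)^{-8}$.
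\end{proof}

\subsection{Estimation of $\cF_2(J)$}
The family $\cF$ consists of the fields $K(\sqrt D)$ for which $D$ has a certain fixed image $\delta\neq1$ in $G$. Let $h_0$ be the component of $\delta$ in $H$. Then $M\mapsto\fD_{M|K}$ is a bijection from $\cF$ to the set of squarefree ideals $\fd$ with $[\fd]=h_0$.

Call $\fd$ \emph{degenerate} if the classes $[\fp]$ with $\fp\mid\fd$ do not generate $H$. By \eqref{reciprocity}, this means that some $\varepsilon\in E\smallsetminus\{1\}$ is a square modulo every $\fp\mid\fd$. For each such $\varepsilon$, the sum of $1/\AN\fp$ over the primes inert in $K(\sqrt\varepsilon)$ diverges. Hence only $o(x)$ ideals of norm at most $x$ are degenerate.

For $\beta\in G$, let $N_\beta(x)$ be the number of pairs of square classes $b=\varepsilon g(\fb)$, $c=\varepsilon'g(\fc)$ with the following properties:
\begin{enumerate}
\item the images of $b$ and $c$ in $G$ are $\beta$ and $\beta\delta$,
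\item $\fb,\fc\neq(1)$, the ideal $\fb\fc$ is squarefree, and $\AN(\fb\fc)\leq x$,
\item $\bigl(\frac c\fp\bigr)=1$ for all $\fp\mid\fb$, and $\bigl(\frac b\fp\bigr)=1$ for all $\fp\mid\fc$.
\end{enumerate}

\begin{lemma}\label{pairs}
We have $N_\beta(x)\leq2^{1-|S|}|\cF(x)|+o(x)$.
\end{lemma}

\begin{proof}
Property (1) fixes $\varepsilon$, $\varepsilon'$, $[\fb]=h$ and $[\fc]=hh_0$. Detecting (3) by residue symbols, we obtain
\[N_\beta(x) = \sum_{\fb,\fc}w(\fb\fc)\sum_{\fb_0\fb_1=\fb}\ \sum_{\fc_0\fc_1=\fc}\leg c{\fb_1}\leg b{\fc_1},\]
where $\fb$, $\fc$ run over the ideals in these classes that satisfy (2). By \eqref{reciprocity},
\[\leg c{\fb_1}\leg b{\fc_1} = \pm\leg{\fc_0}{\fb_1}\leg{\fb_0}{\fc_1},\]
with a sign that depends only on $[\fb_1]$ and $[\fc_1]$. Group the variables into the pairs $(\fc_0,\fb_1)$ and $(\fb_0,\fc_1)$, and call a pair \emph{proper} if neither entry is $(1)$. If one pair is proper, the condition $\fb,\fc\neq(1)$ holds automatically. Fix the other pair, with product $\fq$. After splitting into classes in $H$, Lemma \ref{hyperbola} bounds the sum over the proper pair by
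\begin{equation}\label{onepair}
\ll w(\fq)(1+\nu(\fq))\frac{x}{\AN\fq\,(\log(2x/\AN\fq))^3}.
\end{equation}

Consider first the terms in which both pairs are proper. If $\AN(\fc_0\fb_1)\leq\sqrt x$, we fix the first pair and sum over the second. Otherwise we fix the second pair and sum over the first. Its range $\sqrt x<\AN(\fc_0\fb_1)\leq x/\AN\fq$ is the difference of two ranges as in Lemma \ref{hyperbola}, so \eqref{onepair} still holds. In both cases $\AN\fq\leq\sqrt x$, and each $\fq$ comes from at most $2^{\nu(\fq)}$ pairs. As $\nu(\fq)\ll\log x$, these terms contribute $O(x/\log x)$.

If exactly one pair is proper, then each $\fq$ comes from at most two choices of the other pair. The function $w(\fq)(1+\nu(\fq))$ is bounded and has mean value zero, because the ideals with a bounded number of prime divisors have density zero. So the sum of \eqref{onepair} over $2^{-j-1}x<\AN\fq\leq2^{-j}x$ is $O(x(1+j)^{-3})$ uniformly in $j\geq0$, and is $o(x)$ for each fixed $j$. These terms contribute $o(x)$.

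If neither pair is proper, then $\fb,\fc\neq(1)$ forces $\fb_1=\fc_1=(1)$ or $\fb_0=\fc_0=(1)$. These terms contribute at most
\[2\sum_{\AN\fd\leq x,\ [\fd]=h_0}w(\fd)\,\bigl|\{\fb \mid \fb\text{ divides }\fd,\ [\fb]=h\}\bigr|.\]
Every summand is at most $1$. If $\fd$ is squarefree and not degenerate, then its divisors are equally distributed among the classes in $H$, and the summand is $1/|H| = 2^{-|S|}$. The lemma follows.
\end{proof}

\begin{lemma}\label{quadratic}
For every $J\subseteq P_2$, we have $\dens\cF_2(J)\leq2^{-\rho}$.
\end{lemma}

\begin{proof}
Let $M=K(\sqrt D)\in\cF_2(J)$, with $\fD_{M|K}$ not degenerate. The character $\Lambda$ in \eqref{character} belongs to a quadratic extension $M(\sqrt b)$, with $b\in M^*$. Its restriction to $\II_K$ is $a\mapsto\prod_v(b\bar b,a_v)_v$. This is trivial, so $b\bar b=t^2$ for some $t\in K^*$. By Hilbert's Theorem 90, $b/t = u/\bar u = u^2/(u\bar u)$ for some $u\in M^*$. We may therefore take $b\in K^*$, and then
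\[\Lambda(\xi) = \prod_v(b,\xi_v\bar\xi_v)_v.\]
The same formula holds with $c := bD$ in place of $b$, and neither $b$ nor $c$ is a square. Write $b=\varepsilon g(\fb)$ and $c=\varepsilon'g(\fc)$ modulo squares, with $\fb$, $\fc$ squarefree. We now read \eqref{character} place by place.

At an archimedean place the norm from $W_v$ to $K_v^*$ is onto, so $b$ is a local square. At an unramified prime $v$, the norms from $W_v$ form the subgroup $K_v^{*2}\OO_{K_v}^*$ of index $2$. Exactly two square classes are orthogonal to it. If $v$ is not dyadic, these are the two classes of even valuation, and there are two others. Hence there are two possibilities for the class of $b$ at each prime in $S$, whether it lies in $J$ or not. So the images of $b$ and $c$ in $G$ lie in a set of $2^{|S|-\rho}$ elements that depends only on $J$. Moreover, $\fb$ and $\fc$ divide $\fD_{M|K}$.

At a prime dividing $\fD_{M|K}$, the class of $b$ is orthogonal to all local norms, so it is $1$ or $D$. Thus one of $b$, $c$ is a local square and the other has odd valuation. It follows that $\fb\fc=\fD_{M|K}$ and that property (3) holds. If $\fb=(1)$, then $\varepsilon\neq1$ is a square modulo every prime dividing $\fD_{M|K}$, which we have excluded. Likewise $\fc\neq(1)$.

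If $M\in\cF(x)$, then each of the two distinct pairs $(b,c)$ and $(c,b)$ is therefore counted by one of $2^{|S|-\rho}$ numbers $N_\beta(x)$, and either pair determines $M$. Lemma \ref{pairs} gives
\[\dens\cF_2(J)\leq\tfrac12\cdot2^{|S|-\rho}\cdot2^{1-|S|} = 2^{-\rho}.\qedhere\]
\end{proof}

\subsection{End of the proof}
The CM fields in $\cF$ have density zero. Indeed, if $M\in\cF$ is a CM field, then $K$ has no real place, since such a place would split. Complex conjugation on $M$ then restricts to an automorphism of $K$ of order $2$ that fixes $\fD_{M|K}$. Only $O(\sqrt x)$ ideals of norm at most $x$ are fixed by such an automorphism, and $\fD_{M|K}$ determines $M$.

To deal with crowded classes, we use the following remark. If every field in $\cE$ lies in at least $t$ members of a finite list $\cE_1,\cE_2,\ldots$ of subsets of $\cF$, repetitions being allowed, then
\begin{equation}\label{markov}
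\dens\cE\leq\frac1t\sum_i\dens\cE_i.
\end{equation}

We begin with the dyadic primes. Let $n_j$ be the number of primes of $M$ of norm $4^j$. These numbers, and the primes of $K$ lying below, are the same for all $M\in\cF$, and $\sum_j jn_j\leq n$. Discard the set $\cF_3(\emptyset)$, whose upper density is at most $3^{-\rho}/2$. Among the remaining fields there are three kinds of crowded classes, and we bound the upper density of each kind by Lemmas \ref{linked} and \ref{cubic} and by \eqref{markov}.
\begin{enumerate}
\item $\AN\fP=4$ and $k^U(\fP)=\F_2$. The class has at least two members. We list $\cF_3(\{\fp\})$ once for each prime of norm $4$ above $\fp$, and get the bound $\frac12n_13^{-\rho}$.
\item $\AN\fP=4$ and $k^U(\fP)=\F_4$. The class has at least five members. Of the ten pairs formed from five members, at least eight lie above two distinct primes of $K$. We list $\cF_3(\{\fp,\fq\})$ once for each pair of primes of norm $4$ above distinct primes $\fp$, $\fq$, and get the bound $\frac18\binom{n_1}2\cdot2\cdot3^{-\rho}\leq\frac18n_1^23^{-\rho}$.
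\item $\AN\fP=4^j$ with $j\geq2$. By \eqref{irreducibles} and \eqref{crowded}, the class has at least four members, so it contains at least four pairs above distinct primes of $K$. The bound is $\frac14\binom{n_j}2\cdot2\cdot3^{-\rho}\leq\frac18(jn_j)^23^{-\rho}$.
\end{enumerate}
The last two kinds occur only if $n\geq5$. Hence the fields with a crowded class above $2$ have upper density at most
\begin{equation}\label{evenbound}
\Bigl(\frac12+\frac n2+\frac{n^2}8\Bigr)3^{-\rho},
\end{equation}
and the term $n^2/8$ may be omitted if $n\leq4$.

Now let $p$ be odd. By \eqref{largep}, we may assume that $p\leq 2n$. All primes of $K$ above $p$ then lie in $P_2$ and are inert in $M$, and there are at most $n$ of them. Since $I(p^{2j})\geq\binom p2$ by \eqref{irreducibles}, a crowded class above $p$ has at least $\binom p2+1\geq4$ members. Let $t_p$ be the number of pairs in a set with $\binom p2+1$ elements. Then $t_p\geq(p-1)^4/8$, and treating $p=3,5,7$ separately we find
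\[\sum_{p\geq3}\frac1{t_p}\leq\frac16+\frac1{55}+\frac1{231}+\sum_{j\geq5}\frac1{2j^4}<\frac15.\]
Discard $\cF_2(\emptyset)$, and apply \eqref{markov} for each $p$, with $t=t_p$, to the at most $\binom n2$ sets $\cF_2(\{\fp,\fq\})$ with $\fp\neq\fq$ above $p$. By Lemmas \ref{linked} and \ref{quadratic}, the fields with a crowded class above some odd prime have upper density at most
\begin{equation}\label{oddbound}
\Bigl(1+\frac15\binom n2\Bigr)2^{-\rho}.
\end{equation}
There are no such fields if $n\leq3$.

It remains to add \eqref{evenbound} and \eqref{oddbound}, using $n\leq2\rho$. For $\rho=1$ the total is at most $1/2$. For $\rho=2$ it is at most
\[\frac5{18}+\frac{11}{20} = \frac{149}{180}<\frac56.\]
For $\rho\geq3$ it is at most
\[\frac{(\rho+1)^2}{2\cdot3^\rho}+\frac{2\rho^2-\rho+5}{5\cdot2^\rho}\leq\frac8{27}+\frac12<\frac56,\]
since both terms on the left decrease with $\rho$. This proves Theorem \ref{density}.

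\section{Proof of Proposition \ref{laststep}}
For $\omega\in\OO_M$, put
\[f_\omega := X^e-\omega X+\omega, \qquad \omega^* := (e-1)^{e-1}\omega-e^e.\]
An element of $\OO_M$ is \emph{squarefree} if it lies in the square of no prime.

\begin{lemma}\label{trinomial}
Assume that $\omega$ and $\omega^*$ are squarefree and that $f_\omega$ is irreducible over $M$. If $\alpha$ is a root of $f_\omega$, then $\OO_{M(\alpha)} = \OO_M[\alpha]$.
\end{lemma}

\begin{proof}
Let $A$ be the localisation of $\OO_M$ at a prime $\fP$. It suffices to show that every maximal ideal of $A[\alpha]$ is locally principal. These ideals correspond to the irreducible factors of $f_\omega$ modulo $\fP$. The ideal of a simple factor is locally generated by a prime element of $A$. The identity
\[(X-1)f_\omega'-f_\omega = X^{e-1}\bigl((e-1)X-e\bigr)\]
shows that a multiple factor is the reduction of $X-a$, where either $a=0$, or $e-1\notin\fP$ and $a=e/(e-1)$. Then $f_\omega(a)$ lies in $\fP A$ and equals $\omega$ or $-\omega^*/(e-1)^e$, so it is a prime element of $A$. As $\alpha-a$ divides $f_\omega(a)$ in $A[\alpha]$, the maximal ideal $(\fP,\alpha-a)$ is generated by $\alpha-a$.
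\end{proof}

Call a residue class modulo $\fP^2$ \emph{bad} if its elements $\omega$ satisfy $\omega\in\fP^2$ or $\omega^*\in\fP^2$. If $e(e-1)\in\fP$, then $0$ is the only bad class. Otherwise there are two bad classes, and they differ modulo $\fP$. In both cases,
\begin{equation}\label{bad}
\begin{gathered}
\text{every bad class contains a rational integer, and}\\
\text{every class modulo $\fP$ contains at most one bad class.}
\end{gathered}
\end{equation}

Put $R := \OO_M^U$. Its field of fractions has the same unit rank as $M$. By Dirichlet's unit theorem, a proper subfield can have this property only if $M$ is a CM field. Thus $R$ is an order of $M$. Let $\ff\neq\{0\}$ be its conductor, the largest ideal of $\OO_M$ contained in $R$.

\begin{lemma}\label{generator}
For the primes $\fP\mid\ff$ one can choose classes modulo $\fP^2$, none of them bad, such that $R[\omega]=\OO_M$ for every $\omega\in\OO_M$ lying in all these classes.
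\end{lemma}

\begin{proof}
As $M$ has no crowded class, we can choose generators $\theta_\fP$ of $k(\fP)$ over $k^U(\fP)$, for $\fP\mid\ff$, so that distinct linked primes receive distinct minimal polynomials. Lift the minimal polynomial of $\theta_\fP$ to $g_\fP\in R[X]$. If the residue class $\theta_\fP$ contains a bad class $a+\fP^2$, with $a\in\Z$, we take $g_\fP := X-a$. Since $\theta_\fP$ is a simple root, exactly one of the $\AN\fP\geq2$ classes modulo $\fP^2$ contained in it is a root of $g_\fP$ modulo $\fP^2$. Choose any of the others. By \eqref{bad}, it is not bad.

Let $\omega$ lie in the chosen classes, and put $B := R[\omega]$. For $\fP\mid\ff$, the ring $B$ maps onto $k(\fP)$ and contains $g_\fP(\omega)\in\fP\smallsetminus\fP^2$. Therefore it maps onto $\OO_M/\fP^j$ for every $j\geq1$, with a kernel containing $(\fP\cap B)^j$. The maximal ideals $\fP\cap B$, for $\fP\mid\ff$, are distinct: if $\fP\cap B=\fQ\cap B$, then $\fP$ and $\fQ$ are linked and $\theta_\fP$, $\theta_\fQ$ have the same minimal polynomial. By the Chinese remainder theorem, $B$ maps onto $\OO_M/\ff$. Since $\ff\subseteq B$, we get $B=\OO_M$.
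\end{proof}

\begin{lemma}\label{sieve}
For finitely many primes $\fP$, let a class modulo $\fP^2$ be given that is not bad. Then these classes contain a common element $\omega$ such that $\omega$ and $\omega^*$ are squarefree and $\sigma(\omega)>4$ for all real embeddings $\sigma$ of $M$.
\end{lemma}

\begin{proof}
Put $m := [M:\Q]$. Consider the $\omega$ in the given classes with $|\sigma(\omega)|\leq t$ for all embeddings $\sigma$ and $\sigma(\omega)>4$ for the real ones. The product $\prod_\fP(1-2\AN\fP^{-2})$ is positive. So there is a constant $c>0$, independent of $z$, such that for each fixed $z$ and all large $t$ at least $ct^m$ of these elements avoid the bad classes of all primes of norm at most $z$.

Under the Minkowski embedding, distinct points of a non-zero ideal $\fa$ are at distance $\gg\AN\fa^{1/m}$. Hence $\fa$ has $O(t^m/\AN\fa)$ non-zero elements all of whose conjugates are $O(t)$, uniformly in $\fa$. Apply this to $\omega$ and $\omega^*$, with $\fa=\fP^2$. Apart from at most two elements with $\omega\omega^*=0$, only $O(t^m\sum_{\AN\fP>z}\AN\fP^{-2})$ of our elements lie in a bad class of a prime of norm greater than $z$. For large $z$, this is less than $ct^m/2$.
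\end{proof}

Now let $\fQ$ be any prime of $M$ not dividing $\ff$. To the classes from Lemma \ref{generator}, add a class modulo $\fQ^2$ contained in $\fQ\smallsetminus\fQ^2$. It is not bad, by \eqref{bad}. Choose $\omega$ by Lemma \ref{sieve}, let $\alpha$ be a root of $f_\omega$, and put $L := M(\alpha)$. As $f_\omega$ is an Eisenstein polynomial at $\fQ$, we have $[L:M]=e$, and $\fQ$ ramifies in $L$.

Since $f_\omega(1)=1$, the element $\eta := \alpha-1$ is a unit of $\OO_L$, and $\omega=(\eta+1)^e\eta^{-1}$. Lemmas \ref{trinomial} and \ref{generator} give
\[\OO_L = \OO_M[\alpha] = R[\omega,\alpha] = R[\eta,\eta^{-1}],\]
so $\OO_L=\OO_L^U$. Varying $\fQ$, we obtain infinitely many such fields $L$. If $e=2$, the discriminant $\omega(\omega-4)$ of $f_\omega$ is positive at every real place of $M$, so all these places split. This proves Proposition \ref{laststep}.

\section{Proof of Theorems \ref{main} and \ref{alldegrees}}
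Let $d\geq4$ be even. By Theorem \ref{density}, the field $K$ has an admissible quadratic extension $M$ in which all real places split. Proposition \ref{laststep} with $e=d/2$ gives infinitely many extensions $L|K$ of degree $d$ with $\OO_L^U=\OO_L$. For $d=4$, they can be chosen so that the real places of $M$ split as well. This proves the first assertion of Theorem \ref{main}, and case (1).

In case (2), write $d=me$ with $e\geq2$ and $m\geq\sqrt d\geq2\log_2 4n\geq4$. Then $2^{m/2}\geq 2n$ and $2^{m/2}\geq m$, so $2^m\geq2mn$. Choose a prime number $p_0>mn$ that splits completely in $K$, and a prime $\fp_0$ of $K$ above it. By the Chinese remainder theorem, there is a monic polynomial of degree $m$ over $\OO_K$ that is
\begin{enumerate}
\item irreducible modulo every prime above a prime number $p<mn$,
\item irreducible modulo every prime above $p_0$ other than $\fp_0$, and
\item a product of irreducible factors of degrees $1$ and $m-1$ modulo $\fp_0$.
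\end{enumerate}
Let $M|K$ be generated by a root. Then $M$ has exactly one prime of norm $p_0$, and its completion there is $\Q_{p_0}$. An automorphism of $M$ fixes this prime, acts on the completion, and is therefore trivial. So $M$ is not a CM field. For $p<mn$, the primes of $M$ above $p$ have norms of the form $p^{jm}$, and the number with a given $j$ is at most
\[\frac nj\leq\frac{2^m}{2jm}\leq I(p^{jm}).\]
By \eqref{crowded} and \eqref{largep}, the field $M$ is admissible. Proposition \ref{laststep} completes the proof of Theorem \ref{main}.

Finally, let $K$ be as in Theorem \ref{alldegrees}. For each prime number $p$, there is an integral generator $\theta$ of $K$ with $p\nmid[\OO_K:\Z[\theta]]$. By Dedekind's theorem, the primes of norm $p^j$ correspond to distinct irreducible factors of degree $j$ of the minimal polynomial of $\theta$ modulo $p$. Hence there are at most $I(p^j)$ of them, and $K$ is admissible by \eqref{crowded}. Theorem \ref{alldegrees} is now Proposition \ref{laststep} with $M=K$ and $e=d$.

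\end{document}
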